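\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\oL}{\overline L}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\APX}{\textsf{APX}}
\newcommand{\ucc}{$L$-UCC}
\newcommand{\dcc}{$L$-DCC}
\newcommand{\maxu}{Max-$L$-UCC}
\newcommand{\maxd}{Max-$L$-DCC}
\newcommand{\maxuw}{Max-W-$L$-UCC}
\newcommand{\maxdw}{Max-W-$L$-DCC}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\loss}{loss}

\title{A Short Proof of the Hardness of Restricted Cycle Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An $L$-cycle cover splits the vertices of a graph into cycles whose lengths
  belong to a fixed set $L$. Manthey proved that finding a heaviest $L$-cycle
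  cover is \APX-hard for all but a few sets $L$, in directed as well as in
  undirected graphs.

  We give a short proof of this theorem in full generality. One reduction from
  satisfiability, with one gadget for finite $L$ and one for infinite $L$,
  covers the directed, the undirected, and the weighted case. It also yields
  the \NP-hardness of the existence problems.

  In addition, we derive Manthey's approximation ratios of $2$ and $8/3$
  without his decomposition lemma.
\end{abstract}

\section{Introduction}

A cycle cover consists of disjoint cycles that together visit all vertices of a
graph. A heaviest one can be found by matching techniques, which makes cycle
covers a common starting point of approximation algorithms for routing problems.
Such algorithms often benefit if some cycle lengths can be excluded. This raises
the question of how hard it is to find a heaviest cover whose cycle lengths all
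lie in a prescribed set $L$.

Manthey~\cite{Manthey} showed that this problem is \APX-hard for nearly every
$L$. What makes the proof laborious is that $L$ is arbitrary. A gadget has to
rule out unintended covers although $L$ may miss only a single length. It also
has to admit the intended covers although $L$ may be extremely sparse. We
separate these two tasks, and both then become easy.

\subsection{Preliminaries}

Graphs have no loops or multiple edges, so the possible cycle lengths are
$\U=\{3,4,\ldots\}$ in undirected and $\D=\{2,3,\ldots\}$ in directed graphs.
Throughout, $L$ is a fixed non-empty subset of $\U$ or $\D$, and $\oL$ is its
complement in that set. An \textbf{$L$-cycle cover} is the edge set $C$ of a
family of vertex-disjoint cycles that contain all vertices and have lengths in
$L$. Its weight is $w(C)=\sum_{e\in C}w(e)$.

We use the problem names of~\cite{Manthey}. \textbf{\ucc} asks whether an
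undirected graph has an $L$-cycle cover. \textbf{\maxuw} asks for a heaviest
$L$-cycle cover of a complete undirected graph with non-negative edge weights,
and \textbf{\maxu} is its restriction to the weights zero and one. The directed
versions are \textbf{\dcc}, \textbf{\maxdw}, and \textbf{\maxd}.

An instance of \textbf{Max-3SAT(3)} is a set of clauses with one, two, or three
literals each, in which every variable occurs at most three times. The goal is
to satisfy as many clauses as possible. This problem is
\APX-complete~\cite[Chapter~8]{Ausiello}, and it is \NP-complete to decide
whether all clauses can be satisfied~\cite{Tovey}. Our hardness proof relies on
these two facts only.

An \textbf{L-reduction}~\cite{PY} maps, in polynomial time, each instance $I$ of
one problem to an instance $I'$ of another, and each solution of $I'$ back to a
solution of $I$. It is required that $\opt(I')=O(\opt(I))$ and that the additive
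error of the solution grows by at most a constant factor. L-reductions transfer
\APX-hardness.

\subsection{Previous Results}

For $L=\U$, $L=\D$, and directed $L=\{2\}$, all the problems above reduce to
matching. Hartvigsen~\cite{Hartvigsen} solved the unweighted undirected case
$\oL=\{3\}$, and a recent preprint of M\"omke~\cite{Moemke} extends this to
arbitrary weights.

Papadimitriou (see~\cite{CP}) showed that \ucc\ is \NP-hard for
$\oL=\{3,4,5\}$. Hell, Kirkpatrick, Kratochv\'il, and K\v{r}\'i\v{z}~\cite{Hell}
generalized this to all $L$ with $\oL\not\subseteq\{3,4\}$ by constructing
exclusive-or gadgets called \emph{clamps}. Bl\"aser and Manthey~\cite{BM}
obtained \APX-hardness for sets of the form $\{k,k+1,\ldots\}$. For sets defined
by parity, H\"orsch et al.~\cite{Hoersch} proved \NP-hardness even in graphs of
maximum degree three.

The general theorem is due to Manthey~\cite{Manthey}, and we know of no other
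proof of it. He takes the existence of undirected clamps from~\cite{Hell} and
adds five kinds of directed clamps and a weighted one. For infinite $L$, a
gadget is assembled from nine clamps. The reduction starts from vertex cover,
and its analysis rebuilds an arbitrary cycle cover into a canonical one without
losing weight. Directed \NP-hardness takes a second reduction. The same paper
gives approximation algorithms with ratios $2$ for \maxuw\ and $8/3$ for \maxdw.

\subsection{Our Results}

We reprove all hardness theorems of~\cite{Manthey}, together with the
\NP-hardness theorem of~\cite{Hell}, by a single reduction
(Theorem~\ref{thm:main}). The problems \ucc\ and \maxu\ are hard if
$\oL\not\subseteq\{3,4\}$, the problem \maxuw\ is hard if
$\oL\not\subseteq\{3\}$, and the directed problems are hard unless $L=\{2\}$ or
$L=\D$.

Two devices shorten the proof. The first is a large clique, the
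\emph{reservoir}, which completes short paths to cycles of one permitted length.
A gadget then only has to be coverable by paths, and clamps are not needed. The
second is a \emph{mirror image} of the construction. With it, a violated clause
costs half an edge of weight zero per copy, which is the least that any damage
to a gadget can cost. Hence we never repair a cycle cover; we only count the
damaged gadgets.

Several ingredients are borrowed. Forcing edges by vertices of degree two and
coupling choices through a forbidden cycle are familiar
from~\cite{CP,Hell,Manthey}. Our gadget for finite $L$ is a variation of the
clamp for finite $L$ in~\cite{Hell,Manthey}. Our gadget for infinite $L$ was
obtained by pruning the diamond used in reductions to Hamiltonian
cycle~\cite{PS}. The use of weight two to force an edge is taken
from~\cite{Manthey}. The reservoir is a form of garbage collection~\cite{GJ},
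and doubling a graph is a standard trick in matching theory.

Section~\ref{sec:approx} is independent of the hardness proof. There we obtain
the ratios $2$ and $8/3$ from an argument of a few lines, which replaces the
decomposition lemma of~\cite{Manthey} and its case tables.

\section{The Hardness of Computing $L$-Cycle Covers}

We fix a length $\lambda\in L$, and for infinite $L$ also a length
$\Lambda\notin L$, as follows.
\begin{itemize}
  \item If $L$ is finite, let $\lambda=\max(L)$. We assume $\lambda\geq3$.
  \item If $L$ is infinite, we assume that there is some $\Lambda\notin L$ with
        $\Lambda\geq2$ (directed) or $\Lambda\geq4$ (undirected). Choose any
        $\lambda\in L$ with $\lambda\geq\Lambda+5$.
\end{itemize}
All graphs are described as directed graphs, and the undirected versions arise
by ignoring directions. Every edge that we introduce has weight one unless
stated otherwise. All remaining edges of the complete graph have weight zero.

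\subsection{The Gadgets}

A gadget represents a variable. It has a \textbf{negative port} $p_0$ and two
\textbf{positive ports} $p_1,p_2$. Some of its vertices are \textbf{entries} and
some are \textbf{exits}; the ports are always exits. Gadgets are built from
paths called \textbf{bars}. An edge $X\to Y$ runs from the last vertex of $X$ to
the first vertex of $Y$, and $|X|$ is the number of vertices of $X$. See
Figure~\ref{fig:gadgets}.

\paragraph{Finite $L$.}
Take a bar $B$ with $|B|=\lambda-2$, four further vertices $p_0,p_1,p_2,t$, and
the edges
\[
  B\to p_1\to p_2\to B \qquad\text{and}\qquad B\to p_0\to t\to B .
\]
Each of $p_0,p_1,p_2,t$ is both an entry and an exit.

\paragraph{Infinite $L$.}
Take four bars $B_0,B_1,B_2,M$ and the edges
\[
  B_0\to M,\qquad M\to B_1,\qquad B_1\to M,\qquad B_2\to B_1 .
\]
Let $|M|=1$ in the directed and $|M|=2$ in the undirected case. Let
$|B_0|=|B_2|=3$ and $|B_1|=\Lambda-|M|$, so that $M$ and $B_1$ form a cycle of
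the forbidden length $\Lambda$. The port $p_i$ is the last vertex of $B_i$. The
entries are the first vertices of $B_0$ and $B_2$, and the exits are the last
vertices of all four bars. In the undirected case with $\Lambda=4$, the bar
$B_1$ is a single edge, and we give it weight two. Weight two occurs in no other
case.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,
  box/.style={draw,rounded corners,minimum width=10mm,minimum height=6mm},
  vtx/.style={draw,circle,inner sep=1pt,minimum size=6mm}]
  \node[box] (B) at (0,0) {$B$};
  \node[vtx] (p1) at (1.5,0.9) {$p_1$};
  \node[vtx] (p2) at (-1.5,0.9) {$p_2$};
  \node[vtx] (p0) at (1.5,-0.9) {$p_0$};
  \node[vtx] (t) at (-1.5,-0.9) {$t$};
  \draw[->] (B.east) -- (p1); \draw[->] (p1) -- (p2);
  \draw[->] (p2) -- (B.west);
  \draw[->] (B.east) -- (p0); \draw[->] (p0) -- (t);
  \draw[->] (t) -- (B.west);
  \node[box] (B0) at (4,0) {$B_0$};
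  \node[box] (M) at (6,0) {$M$};
  \node[box] (B1) at (8,0) {$B_1$};
  \node[box] (B2) at (10,0) {$B_2$};
  \draw[->] (B0) -- (M); \draw[->] (B2) -- (B1);
  \draw[->] (M) to[bend left=35] (B1);
  \draw[->] (B1) to[bend left=35] (M);
\end{tikzpicture}
\caption{The gadgets for finite $L$ (left) and infinite $L$ (right). Boxes are
bars. Both cycles on the left have length $\lambda=\max(L)$. The cycle on the
right has length $\Lambda\notin L$.}
\label{fig:gadgets}
\end{figure}

\medskip
Each gadget has two intended \textbf{traversals}:
\begin{center}
\begin{tabular}{|l||l|l|}\hline
      & finite $L$ & infinite $L$ \\ \hline\hline
true  & cycle $Bp_0t$, paths $p_1$ and $p_2$ & paths $B_0MB_1$ and $B_2$ \\ \hline
false & cycle $Bp_1p_2$, paths $p_0$ and $t$ & paths $B_2B_1M$ and $B_0$ \\ \hline
\end{tabular}
\end{center}
A traversal contains all bars. It partitions the gadget into $\lambda$-cycles
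and paths, and each path leads from an entry to an exit and has at most
$\lambda-2$ vertices. Both positive ports end a path of the true traversal, and
the negative port ends a path of the false traversal.

Conversely, a gadget cannot be left through ports of both signs for free. Call a
vertex set \textbf{intact} in a cycle cover $C$ if no weight zero edge of $C$ is
incident to it and $C$ contains every weight two edge inside it. Otherwise, call
it \textbf{damaged}.

\begin{lemma}\label{lem:gadget}
  Let $K$ be a gadget in a complete graph whose edges of positive weight enter
  $K$ only at entries and leave $K$ only at exits. (In the undirected case, such
  edges may be attached to either.) Let $C$ be an $L$-cycle cover in which $K$
  is intact. Suppose that $(p_0,c)\in C$ for a vertex $c\notin K$ with
  $w(p_1,c)=0$. Then no edge of $C$ leaves $K$ at $p_1$ or $p_2$.
\end{lemma}

\begin{proof}
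  In the directed case, every edge of a bar is the only positive edge leaving
  its tail. In an undirected bar with at least three vertices, every edge has an
  endpoint with only two positive edges. Hence $C$ contains all bars, with two
  possible exceptions in the undirected case: $M$, and $B$ if $\lambda=4$.

  Let $L$ be finite. If $C$ misses the bar $B$, then $\lambda=4$, and the last
  vertex $b$ of $B$ is joined in $C$ to both $p_0$ and $p_1$. Since
  $\max(L)=4$, the path $p_1,b,p_0,c$ is closed by the weight zero edge
  $\{c,p_1\}$, although $K$ is intact. So $C$ contains $B$. The cycle through
  $B$ also contains two of the vertices $p_0,p_1,p_2,t$. This makes
  $\lambda=\max(L)$ vertices, so these two are joined by an edge of $C$, which
  must have positive weight. The cycle is therefore $Bp_0t$ or $Bp_1p_2$. The
  edge $(p_0,c)$ excludes the former, and the claim follows.

  Let $L$ be infinite. As $C$ contains $B_0$ and $(p_0,c)$, it does not contain
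  $B_0\to M$. The first vertex of $M$ must thus use $B_1\to M$ and, in the
  undirected case, also the edge of $M$. Now $M\to B_1$ would close a
  $\Lambda$-cycle. So the first vertex of $B_1$ uses $B_2\to B_1$. Hence $C$
  contains the path $B_2B_1M$, of which $p_1$ and $p_2$ are inner vertices.
\end{proof}

\subsection{The Reduction}

Consider an instance of Max-3SAT(3). We delete repeated literals within a clause
and all clauses that contain a variable with both signs. As long as some
variable occurs with one sign only, we set it so as to satisfy its clauses and
delete them. This does not change the minimum number of violated clauses, and
every assignment of the remaining variables extends without violating a further
clause. If no clause remains, the instance is solved. Otherwise, after negating
some variables, we have a formula $\varphi$ in which \emph{every variable occurs
once negatively and once or twice positively}.

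The graph $H$ consists of a gadget $K_x$ for every variable $x$ and an edge
$(c,z_c)$ on two new vertices for every clause $c$. We assign the negative
occurrence of $x$ to the negative port of $K_x$ and the positive occurrences to
distinct positive ports. For every occurrence, we add an edge from its port to
the vertex $c$ of its clause.

The \textbf{mirror image} $H'$ is a disjoint copy of $H$ in which all edges are
reversed and entries and exits exchange their roles. We write $v'$ for the copy
of $v$. Let $N$ be the total number of vertices of $H$ and $H'$.

The graph $G$ consists of $H$, $H'$, and $(\lambda-1)N$ \textbf{spare} vertices,
so it has $\lambda N$ vertices. The \textbf{reservoir} $Z$ is formed by the
spare vertices and all $z_c$ and $z_c'$. We add
\begin{itemize}
  \item all edges between vertices of $Z$, in both directions,
  \item all edges from $Z$ to entries and from exits to $Z$, and
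  \item only if $\lambda=3$, the edge $(c',c)$ for every clause $c$.
\end{itemize}
Note that exchanging $H$ with $H'$ and reversing all edges maps $G$ to itself.

Let $W$ be the number of vertices of $G$ plus the number of edges of weight two.
For a cycle cover $C$, put $\loss(C)=W-w(C)$. This is the number of weight zero
edges in $C$ plus the number of weight two edges not in $C$.

\begin{lemma}\label{lem:complete}
  If some assignment violates exactly $u$ clauses of $\varphi$, then $G$ has a
  $\{\lambda\}$-cycle cover of loss $u$.
\end{lemma}

\begin{proof}
  Traverse each gadget of $H$ according to the value of its variable. For every
  satisfied clause $c$, pick a true literal, and extend the path that ends at
  its port by $c$ and $z_c$. Do the mirrored thing in $H'$. For every violated
  clause $c$, take the path $z_c',c',c,z_c$ if $\lambda\geq4$, and the triangle
  $c',c,z_c$ if $\lambda=3$. Either contains exactly one edge of weight zero.

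  We now have some $\lambda$-cycles and at most $N$ paths, which are disjoint
  and cover all vertices outside $Z$. Each path starts at an entry or in $Z$ and
  ends at an exit or in $Z$. It has at most $\lambda$ vertices, and if it has
  exactly $\lambda$, then one of its ends is in $Z$. So it can be completed to a
  $\lambda$-cycle by weight one edges and at most $\lambda-1$ spare vertices.
  The number of vertices still uncovered is a multiple of $\lambda$, because $G$
  has $\lambda N$ vertices. They all lie in $Z$, and we split them into
  $\lambda$-cycles. The resulting cover has $u$ edges of weight zero and
  contains all edges of weight two.
\end{proof}

\begin{lemma}\label{lem:sound}
  From an $L$-cycle cover $C$ of $G$ of loss $d$, we can compute in polynomial
  time an assignment that violates at most $d$ clauses of $\varphi$.
\end{lemma}

\begin{proof}
  Call the gadgets and the pairs $\{c,z_c\}$ and $\{c',z_c'\}$ \emph{regions}.
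  The regions are disjoint, so each unit of loss damages at most two of them. By
  symmetry, we may assume that at most $d$ regions of $H$ are damaged.

  If $\{c,z_c\}$ is intact, then $C$ contains an edge from a port to $c$.
  Indeed, the only alternative is that $\lambda=3$ and $C$ contains the path
  $c',c,z_c$. But then $\max(L)=3$, so this path is closed by the weight zero
  edge $(z_c,c')$, which damages the region.

  Set $x$ to false if $K_x$ is intact and $C$ contains the edge from its
  negative port to the corresponding clause. Set all other variables to true.
  Let $c$ be a violated clause. If $\{c,z_c\}$ is damaged, charge $c$ to this
  region. Otherwise, $C$ contains an edge to $c$ from a port of some $K_x$. If
  this port were positive, then $x$ would be false. This contradicts
  Lemma~\ref{lem:gadget}, which applies because no clause contains both $x$ and
  $\overline x$. So the port is negative and $x$ is true, which means that $K_x$
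  is damaged. Charge $c$ to $K_x$. Since $x$ occurs negatively only once, no
  damaged region is charged twice.
\end{proof}

\subsection{The Hardness Theorem}

\begin{theorem}\label{thm:main}
  Let $L$ be non-empty.
  \begin{enumerate}
    \item If $L\subseteq\U$ and $\oL\not\subseteq\{3,4\}$, then \ucc\ is
          \NP-hard and \maxu\ is \APX-hard.
    \item If $L\subseteq\U$ and $\oL\not\subseteq\{3\}$, then \maxuw\ is
          \APX-hard, even with the weights zero, one, and two only.
    \item If $L\subseteq\D$ and $L\notin\{\{2\},\D\}$, then \dcc\ is \NP-hard,
          and \maxd\ and \maxdw\ are \APX-hard.
  \end{enumerate}
\end{theorem}

\begin{proof}
  In all three parts, $\lambda$ and $\Lambda$ can be chosen as required at the
  beginning of this section. In the first part we choose $\Lambda\geq5$ if $L$
  is infinite, so that weight two is used in the second part only. The
  construction depends on $L$ only through these constants and takes polynomial
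  time.

  Let $I$ be the given instance of Max-3SAT(3), let $m$ be its number of
  clauses, and let $u^\star$ be the minimum number of violated clauses.
  Lemmas~\ref{lem:complete} and~\ref{lem:sound} give
  \[
    \opt(G)=W-u^\star .
  \]
  We have $W=O(m)$. Also $\opt(I)\geq m/2$, since every clause is satisfied by
  one of the two constant assignments. Thus $\opt(G)=O(\opt(I))$. For any
  $L$-cycle cover $C$, the assignment of Lemma~\ref{lem:sound} misses the
  optimum of $I$ by at most
  \[
    \loss(C)-u^\star=\opt(G)-w(C).
  \]
  So we have an L-reduction. Finally, in the first and third part, the weight
  one edges of $G$ contain an $L$-cycle cover if and only if $u^\star=0$. This
  proves \NP-hardness.
\end{proof}

The minimization results noted in~\cite{Manthey} follow as well. In the first
and third part, replace $w$ by $2-w$ to get the weights one and two. In the
second part, replace $w$ by $4-w$ to get weights that obey the triangle
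inequality. In both cases, the cost of a cover is its loss plus a fixed term of
size $O(m)$.

\section{Approximation Algorithms}
\label{sec:approx}

A complete graph on $n$ vertices has an $L$-cycle cover if and only if
$n=\lambda_1+\cdots+\lambda_r$ with all $\lambda_i\in L$. Such lengths are easy
to find even if $L$ is undecidable, since a finite subset of $L$
suffices~\cite{Manthey}. To see this, let $\mu=\min(L)$, and let $L'$ consist of
the smallest element of $L$ in each residue class modulo $\mu$ that meets $L$.
Every element of $L$ is an element of $L'$ plus a non-negative multiple of
$\mu\in L'$. Dynamic programming over $L'$ therefore finds suitable lengths in
time $O(n)$ or shows that there are none. From now on, we assume that
$\lambda_1,\ldots,\lambda_r$ have been found.

\subsection{Reshaping Cycle Covers}

We use two standard operations: patching cycles into a tour~\cite{FNW}, and
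cutting a tour into pieces (see, e.g.,~\cite{ZX}). Both work in directed and
undirected complete graphs with non-negative weights.

\emph{Patching.} Given disjoint cycles of length at least $a$, remove a lightest
edge from each and link the paths into one cycle. This keeps at least a fraction
$1-1/a$ of the weight.

\emph{Cutting.} Given a cycle of length $k$ and $s$ lengths that are at least
$b$ and add up to $k$, cut the cycle into consecutive paths with these numbers
of vertices, and close each path. Every edge is removed in exactly $s$ of the
$k$ rotations of the cutting pattern. So the best rotation keeps at least a
fraction $1-s/k\geq1-1/b$ of the weight.

For $a=b=3$, the two operations together keep only $4/9$ of the weight. The next
lemma shows that this case can be avoided.

\begin{lemma}\label{lem:reshape}
  Let $C$ be a cycle cover without $2$-cycles of a complete graph on $n$
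  vertices, and let $\lambda_1,\ldots,\lambda_r\geq3$ add up to $n$. In time
  $O(n^2)$, we can find a cycle cover with the lengths
  $\lambda_1,\ldots,\lambda_r$ and of weight at least $w(C)/2$.
\end{lemma}

\begin{proof}
  As long as $C$ contains a triangle and the list of lengths contains a $3$,
  move the triangle from $C$ to the output and delete the $3$ from the list.
  Afterwards, all remaining cycles or all remaining lengths are of size at least
  four. Patch the remaining cycles, if any, and cut the result according to the
  remaining lengths. We can take $\{a,b\}=\{3,4\}$, so we keep at least
  $\frac23\cdot\frac34=\frac12$ of their weight.
\end{proof}

\subsection{Undirected and Directed Cycle Covers}

\begin{theorem}
  For every non-empty $L$, \maxuw\ has a factor $2$ approximation algorithm with
  running time $O(n^3)$, and \maxdw\ has a polynomial-time factor $8/3$
  approximation algorithm.
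\end{theorem}

\begin{proof}
  In the undirected case, compute a heaviest unrestricted cycle cover, which
  takes time $O(n^3)$~\cite{Gabow}, and apply Lemma~\ref{lem:reshape}. In the
  directed case, we follow the case distinction of~\cite{Manthey}.

  Let $2\notin L$. Bl\"aser, Ram, and Sviridenko~\cite{BRS} compute in
  polynomial time a directed cycle cover without $2$-cycles whose weight is at
  least $3/4$ of the maximum over all such covers. Applying
  Lemma~\ref{lem:reshape} to it yields at least $3/8$ of the optimum.

  Let $2,3\in L$. Compute a heaviest unrestricted cycle cover, and cut each of
  its cycles into cycles of length two and three. This keeps at least half of
  the weight.

  Let $2\in L$ and $3\notin L$. By rotation, a cycle of length $k\neq3$ contains
  a matching with at least a fraction $\lfloor k/2\rfloor/k\geq2/5$ of its
  weight. So a heaviest matching has at least $2/5$ of the optimum weight, and
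  we may extend it to $\lfloor n/2\rfloor$ edges. If $n$ is odd, then some
  $\lambda_i$ is odd, and we join $(\lambda_i-1)/2$ of these edges and the
  unmatched vertex into a $\lambda_i$-cycle. We complete all other edges of the
  matching to $2$-cycles.
\end{proof}

\section{Conclusions}

The hardness of restricted cycle covers needs very little information about $L$:
either its maximum, or one forbidden length and one somewhat larger permitted
length. The intended covers use a single cycle length, and the minimum loss
equals the minimum number of violated clauses.

The proof also shows where the method stops. For undirected graphs and
$\Lambda=4$, the bar $B_1$ has no inner vertex, so it takes weight two to force
it into the cover. The complexity of \ucc\ and \maxu\ for $\oL=\{4\}$ and
$\oL=\{3,4\}$ is not settled by our reduction. For the closely related problem
of finding largest $2$-matchings without triangles and squares, Noguchi and
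Terao~\cite{NT} recently gave an approximation scheme.

\end{document}
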